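\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\B{\mathcal{B}}
\def\Bt{\widetilde{\mathcal{B}}}
\def\HH{\mathcal{H}}
\def\e{\varepsilon}
\def\om{\omega}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Deny's theorems in noncommutative potential theory]{Deny's theorems in noncommutative potential theory: the Kubo--Mori embedding, its optimality and multipliers.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dirichlet space, finite-energy functional, potential, Kubo--Mori norm, obstacle problem, multiplier.}

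\begin{abstract}
We determine the optimal form of Deny's embedding theorem for Dirichlet forms on C$^*$-algebras with trace. If a positive functional has a bounded potential $G$, then its squared Kubo--Mori norm is dominated by $\|G\|$ times the squared Dirichlet norm. The constant is sharp, and the norm attached to any other mean obeys such a bound if and only if that mean is dominated by a multiple of the logarithmic one. In particular the embedding in the G.N.S. space stated by Cipriani and Sauvageot fails: its best constant on $n\times n$ matrices is $2n-1$. We also prove a sharp noncommutative Deny inequality and show that every potential generates a semigroup of contractive multipliers.
\end{abstract}

\maketitle

\section{Introduction and description of the results.}

The subject of this paper is the size of the elements of a noncommutative Dirichlet space $\F$, when they are measured by a positive functional which need be neither tracial nor normal.

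\vskip0.1truecm\noindent
On a locally compact space the basic estimates are due to J. Deny \cite{Den}. A finite-energy measure $\mu$ with potential $G$ satisfies
\[
\int \frac{|b|^2}{G}\,d\mu\le\|b\|_\F^2\,,\qquad\text{and hence}\qquad \int|b|^2\,d\mu\le\|G\|_\infty\|b\|_\F^2\,.
\]
These estimates belong to the theory of Hardy inequalities and of perturbations of Dirichlet forms by measures \cite{Fi}, \cite{SV}.

\vskip0.1truecm\noindent
Dirichlet forms on C$^*$-algebras with trace were introduced in \cite{AHK} and developed in \cite{DL}, \cite{CS1}; see \cite{Ci} for a survey. F. Cipriani and J.-L. Sauvageot \cite{CS2} defined finite-energy functionals $\om$ and their potentials $G=G(\om)$ in this setting. Their two main results, Theorems 4.1 and 4.5 there, assert that
\begin{equation}\label{old}
\om(b^*b)\le\|G\|\,\|b\|_\F^2\,,\qquad\qquad \om(b^*G^{-1}b)\le\|b\|_\F^2\,.
\end{equation}
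(All our references are to the arXiv version of \cite{CS2}.) We know of no later improvement or correction of these statements. We shall see that both are false for nontracial functionals, and that no universal constant repairs either of them. Thus the problem is to find the strongest inequalities of this kind which are true.

\vskip0.1truecm\noindent
A nontracial functional has many $L^2$-norms, one for each mean $m$ of the two forms $\om(bb^*)$ and $\om(b^*b)$. We denote them by $\|b\|_{\om,m}$. They include the G.N.S. norm, the K.M.S. norm and the Bogoliubov--Kubo--Mori norm. The last one corresponds to the logarithmic mean
\[
\Lambda(x,y)=\frac{x-y}{\log x-\log y}\,,
\]
and for $\om=\Tr(h\,\cdot)$ it is given by $\|b\|^2_{\om,\Lambda}=\int_0^1\Tr(b^*h^sbh^{1-s})\,ds$. Our main result (Theorem \ref{embedding}) is that, for every Dirichlet form and every functional with bounded potential,
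\begin{equation}\label{new}
\|b\|_{\om,\Lambda}^2\le\|G\|\,\|b\|_\F^2\,.
\end{equation}
The K.M.S. embedding follows with the same constant, and for traces (\ref{new}) is the first inequality in (\ref{old}). The result is optimal in two respects. The constant $1$ is attained, and $\Lambda$ is the largest admissible mean up to a constant factor: the norm $\|\cdot\|_{\om,m}$ satisfies a Deny embedding \emph{if and only if} $m\le C\Lambda$ for some $C$ (Theorem \ref{optimal}).

\vskip0.1truecm\noindent
The second inequality in (\ref{old}) is replaced by
\[
\int_0^\infty\om\bigl(e^{-tG}(b^*b+bb^*)e^{-tG}\bigr)\,dt\le\|b\|_\F^2\,.
\]
This holds for all potentials, bounded or not, and it is Deny's original inequality in the commutative case (Theorem \ref{inequality}). From it we deduce that the best constant for the G.N.S. embedding on $\mathbb M_n(\mathbb C)$ is exactly $2n-1$ (Theorem \ref{matrices}).

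\vskip0.1truecm\noindent
The proof of (\ref{new}) uses the two-sided obstacle problem with obstacles $\pm tG$. Integration over the levels $t$ is in the spirit of the capacitary inequalities of V. Maz'ya \cite{Ma}. The Kubo--Mori norm enters through an integral formula of P. Frenkel \cite{Fr}. The new step is an estimate of the reaction of the obstacles, whose positive and negative parts need not have orthogonal supports. The proof of Theorem \ref{inequality} adapts the classical supersolution method (see \cite{Fi}), with division by $G$ replaced by the solution of a Lyapunov equation. The failure of one-sided estimates has precedents, which guided us, in the operator-valued Carleson embedding \cite{NTV} and in the noncommutative Doob inequality \cite{Ju}.

\vskip0.1truecm\noindent
Section 2 fixes the setting. Section 3 introduces the norms $\|\cdot\|_{\om,m}$ and the properties of the logarithmic mean that we need. The embedding theorem and the Deny inequality are proved in Section 4. Section 5 contains the counterexamples and the optimality results. In Section 6 we obtain a dense set of multipliers without recourse to (\ref{old}).

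\section{Dirichlet forms on C$^*$-algebras}

\subsection{Traces and Dirichlet spaces}
We work in the setting of \cite{CS2}. Thus $A$ is a separable C$^*$-algebra, $\tau$ is a densely defined, faithful, semifinite, lower semicontinuous trace on $A$, and $\M$ is the von Neumann algebra of its G.N.S. representation. We write $L^p=L^p(A,\tau)$ and $(x,y)_2=\tau(x^*y)$. The real and positive parts of $L^2$ are $L^2_h$ and $L^2_+$, and $J$ is the involution of $L^2$. The symbol $\|\cdot\|$ denotes the operator norm. We put $\N=L^2\cap\M$, normed by $\|\cdot\|+\|\cdot\|_2$. For $k\in\M$, left and right multiplication by $k$ on $L^2$ are denoted by $k_l$ and $k_r$.

A \emph{Dirichlet form} $(\E,\F)$ is a closed, densely defined, real, completely Markovian form on $L^2$ such that $\B=A\cap\F$ is dense in $A$ and is a form core. Its generator is $L$, and
\[
\langle\xi,\eta\rangle_\F=\E(\xi,\eta)+(\xi,\eta)_2\,,\qquad \Bt=\F\cap\M\,,\qquad \F_+=\F\cap L^2_+\,.
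\]
We use the following standard facts (\cite{DL}, \cite{CS1}; see also \cite[Section 2]{CS2}).

\begin{itemize}
\item[(D1)] The resolvent $R_\e=(I+\e L)^{-1}$ acts as a contraction on $L^1$ and $L^2$, and as a normal, completely positive contraction on $\M$. It is symmetric with respect to $\tau$, and $R_\e\to I$ strongly on $\F$ as $\e\downarrow0$. In particular $R_\e(x)^*R_\e(x)\le R_\e(x^*x)$ for $x\in\M$.
\item[(D2)] If $\xi\in\F$ is self-adjoint and $f:\mathbb R\to\mathbb R$ is Lipschitz with $f(0)=0$, then $f(\xi)\in\F$ and $\|f(\xi)\|_\F\le\mathrm{Lip}(f)\|\xi\|_\F$.
\item[(D3)] $\Bt$ is an involutive algebra. It is a Banach space for $\|\cdot\|+\|\cdot\|_\F$, and its product is bounded for this norm, by the closed graph theorem.
\end{itemize}
We shall also use repeatedly that a sequence which is bounded in $\F$ and converges in $L^2$ converges weakly in $\F$.

\subsection{Bounded approximations}
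For $0<\e<1$ set
\begin{equation}\label{H}
H_\e=(I+L)R_\e=\kappa I-T\,,\qquad \kappa=\frac1\e\,,\qquad T=\frac{1-\e}{\e}R_\e\,.
\end{equation}
This operator is bounded on $L^1$, $L^2$ and $\M$. It commutes with $J$, and $H_\e1\ge1$. By the spectral theorem,
\begin{equation}\label{Hlimit}
\|\xi\|_2^2\le(\xi,H_\e\xi)_2\uparrow\|\xi\|_\F^2\quad\text{as }\e\downarrow0\,,\qquad\xi\in L^2\,,
\end{equation}
where $\|\xi\|_\F=\infty$ for $\xi\notin\F$. Moreover
\begin{equation}\label{Hdual}
(H_\e\xi,x)_2=\langle\xi,R_\e x\rangle_\F\qquad \xi\in\F\,,\quad x\in L^2\,.
\end{equation}

\begin{ex}\label{killing}
Let $A=\mathbb M_n(\mathbb C)$, $\tau=\Tr$, and let $w\ge\frac12$ be a matrix. The maps $b\mapsto e^{-t(w-1/2)}be^{-t(w-1/2)}$ form a symmetric semigroup of completely positive contractions. The associated Dirichlet form $\E_w$ satisfies
\[
(I+L)b=wb+bw\,,\qquad\|b\|_\F^2=\Tr\bigl(w(b^*b+bb^*)\bigr)\,.
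\]
\end{ex}

\section{Potentials and the norms of a positive functional.}

\begin{defn}[Potentials and finite-energy functionals \cite{CS2}]
An element $G\in\F$ is a \emph{potential} if $\langle G,x\rangle_\F\ge0$ for all $x\in\F_+$. It defines a positive functional
\[
\om_G(x)=\langle G,x\rangle_\F\qquad x\in\Bt\,.
\]
A functional $\om\in A^*_+$ has \emph{finite energy} if there is $G(\om)\in\F$ such that $\om(b)=\langle G(\om),b\rangle_\F$ for all $b\in\B$.
\end{defn}

The element $G(\om)$ is a potential. Indeed, if self-adjoint $b_n\in\B$ converge in $\F$ to $x\in\F_+$, then their positive parts lie in $\B$ and converge to $x$ weakly in $\F$, by (D2). We state our results for arbitrary potentials, without assuming $\om_G$ to be bounded. Every potential is positive, since $(G,x)_2=\langle G,R_1x\rangle_\F$. By (\ref{Hdual}),
\begin{equation}\label{density}
h_\e:=H_\e G\in L^2_+\,,\qquad \tau(h_\e x)=\om_G(R_\e x)\qquad x\in\N\,.
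\end{equation}

The next definition is an instance of the functional calculus of W. Pusz and S. L. Woronowicz \cite{PW}. By a \emph{mean} we understand any continuous function $m:[0,\infty)^2\to[0,\infty)$ which is homogeneous of degree one.

\begin{defn}[Norms of a positive functional]
Let $\om$ be a positive functional on an involutive algebra. Let $\HH_\om$ be the Hausdorff completion of the algebra for the scalar product $\langle jc,jb\rangle=\om(c^*b+bc^*)$, where $j$ is the canonical map. There are positive operators $X,Y$ on $\HH_\om$, with $X+Y=I$, such that $\om(bb^*)=\langle jb,Xjb\rangle$ and $\om(b^*b)=\langle jb,Yjb\rangle$. For a mean $m$ we define the seminorm
\[
\|b\|_{\om,m}^2=\langle jb,m(X,Y)jb\rangle\,.
\]
\end{defn}

The choices $m=y$, $m=\sqrt{xy}$ and $m=\Lambda$ give the G.N.S., K.M.S. and Kubo--Mori norms; on the last one see \cite{PT}. If $\om$ is a trace then $X=Y=\frac12$, and the three norms coincide. If $\om=\Tr(h\,\cdot)$ on a matrix algebra, then $jb\mapsto(h_l+h_r)^{1/2}b$ is isometric, and
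\begin{equation}\label{matrixnorm}
\|b\|_{\om,m}^2=(b,m(h_l,h_r)b)_2\,.
\end{equation}

\begin{lem}\label{lsc}
Let $G$ be a potential and let $m$ be a mean.
\begin{itemize}
\item[i)] If $(b_n)$ is bounded in $\Bt$ and converges in $L^2$ to $b\in\Bt$, then $jb_n\to jb$ weakly in $\HH_{\om_G}$. Hence $\|b\|_{\om_G,m}\le\liminf\|b_n\|_{\om_G,m}$.
\item[ii)] If $G=G(\om)$ with $\om\in A_+^*$, then $\|b\|_{\om,m}=\|b\|_{\om_G,m}$ for $b\in\B$.
\end{itemize}
\end{lem}

\begin{proof}
i) By (D3), $j:\Bt\to\HH_{\om_G}$ is bounded, so $(jb_n)$ is bounded. For $c\in\Bt$ the sequence $c^*b_n+b_nc^*$ is bounded in $\F$ and converges in $L^2$. It therefore converges weakly in $\F$, which gives $\langle jc,jb_n\rangle\to\langle jc,jb\rangle$.

ii) It suffices to see that $j\B$ is dense in both $\HH_\om$ and $\HH_{\om_G}$. For the first space this holds because $\B$ is dense in $A$. For the second, let $b=b^*\in\Bt$ and choose self-adjoint $b_n\in\B$ tending to $b$ in $\F$. Their truncations at $\pm\|b\|$ belong to $\B$ and satisfy the hypotheses of i).
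\end{proof}

The logarithmic mean has the representations
\begin{equation}\label{Lambda}
\Lambda(x,y)=\int_0^1x^sy^{1-s}ds\,,\qquad
\frac1{\Lambda(x,y)}=\int_0^1\frac{dt}{tx+(1-t)y}=\int_0^\infty\frac{dr}{(x+r)(y+r)}\,.
\end{equation}
The last two lead to the following lemmas.

\begin{lem}\label{path}
Let $X,Y$ be commuting bounded positive operators on a Hilbert space, and put $Q_t=tX+(1-t)Y$. If $\zeta$ is a continuous path of vectors and $\xi=\int_0^1\zeta(t)\,dt$, then
\[
\langle\xi,\Lambda(X,Y)\xi\rangle\le\int_0^1\langle\zeta(t),Q_t\zeta(t)\rangle\,dt\,.
\]
If $X,Y$ are invertible, then for every $\xi$ the path $\zeta(t)=Q_t^{-1}\Lambda(X,Y)\xi$ has integral $\xi$ and gives equality.
\end{lem}

\begin{proof}
Adding a small constant to $X$ and $Y$, we may assume them invertible. Put $\eta=\Lambda(X,Y)\xi$. Integrate the inequality $\langle\zeta,Q_t\zeta\rangle\ge2\,\mathrm{Re}\langle\eta,\zeta\rangle-\langle\eta,Q_t^{-1}\eta\rangle$ and use (\ref{Lambda}). Equality holds when $\zeta=Q_t^{-1}\eta$.
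\end{proof}

For matrices the next lemma is Frenkel's formula for the Hessian of the entropy \cite{Fr}. Other proofs of Frenkel's formulae are in \cite{LHC}, \cite{YG}, \cite{Gi}, and extensions to von Neumann algebras are in \cite{KSLC}, \cite{CFLS}. We include a proof of the exact version we need, without claiming novelty.

\begin{lem}\label{frenkel}
Let $k\in\M_+$ be invertible and let $y=y^*\in\N$. The function
\[
\phi(t)=\tau\bigl((y-tk)_+\bigr)+\tau\bigl((-y-tk)_+\bigr)\qquad t>0
\]
is nonincreasing, and $2\int_0^\infty\phi(t)\,dt=(y,\Lambda(k_l,k_r)^{-1}y)_2$.
\end{lem}

\begin{proof}
For self-adjoint $x\in\M$, the number $\tau(x_+)$ is the supremum of $\tau(Px)$ over all $P\in L^1$ with $0\le P\le1$. So $\phi$ is nonincreasing.

Put $N(x)=\tau(1_{(0,\infty)}(x))$. This is a lower semicontinuous function of $x$, and $\tau(x_+)=\int_0^\infty N(x-s)\,ds$. Let $g\in\M$ be invertible, and put $p=1_{(0,\infty)}(g^*xg)$ and $q=1_{(0,\infty)}(x)$. A nonzero vector $\xi$ in the range of $p$ satisfies $\langle g\xi,xg\xi\rangle>0$, so that $qg\xi\ne0$. By polar decomposition of $qgp$, the projection $p$ is equivalent to a subprojection of $q$. Hence $N(g^*xg)\le N(x)$, and by symmetry equality holds.

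Set $y_r=(k+r)^{-1/2}y(k+r)^{-1/2}$. Then $N(y-tk-tr)=N(y_r-t)$. Substituting $s=tr$ and using Tonelli's theorem, we obtain
\[
2\int_0^\infty\tau\bigl((y-tk)_+\bigr)dt=\int_0^\infty\!\!\int_0^\infty2t\,N(y_r-t)\,dt\,dr=\int_0^\infty\tau\bigl(((y_r)_+)^2\bigr)dr\,.
\]
Adding the same identity for $-y$ gives $\int_0^\infty\tau\bigl(y(k+r)^{-1}y(k+r)^{-1}\bigr)dr$. We conclude by (\ref{Lambda}).
\end{proof}

\section{Deny's embedding and Deny's inequality.}

\begin{thm}[\bf Deny's embedding in the Kubo--Mori norm]\label{embedding}
Let $G$ be a bounded potential. Then
\begin{equation}\label{main}
\|b\|_{\om_G,\Lambda}^2\le\|G\|\,\|b\|_\F^2\qquad b\in\Bt\,.
\end{equation}
In particular, let $\om\in A^*_+$ be a finite-energy functional with bounded potential. Then the identity of $\B$ extends to a linear map of norm at most $\|G(\om)\|^{1/2}$ from $\F$ to the Hausdorff completion of $(A,\|\cdot\|_{\om,\Lambda})$.
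\end{thm}

Equality holds when $A=\mathbb C$, so the constant cannot be lowered. The heart of the proof is the following statement on the bounded operators (\ref{H}).

\begin{prop}\label{bounded}
Let $H=H_\e$. Let $F\in\M_+$ be invertible, and assume that $k=HF$ is positive and invertible. Then $\Lambda(k_l,k_r)\le\|F\|\,H$ as operators on $L^2$.
\end{prop}

\begin{proof}
By homogeneity we may assume that $\|F\|=1$. Fix $b=b^*\in\N$ and put $y=Hb\in\N$. Let $\phi$ be the function attached to $y$ and $k$ in Lemma \ref{frenkel}.

\medskip\noindent{\it Step 1. The obstacle problem.}
For $t>0$ the set
\[
K_t=\{c\in L^2_h:\ -tF\le c\le tF\}\subset\N
\]
is closed and convex in $L^2_h$. Let $c_t$ be the projection of $b$ on $K_t$ for the scalar product $(\cdot\,,H\,\cdot)_2$, and put
\[
\mu_t=H(b-c_t)\,,\qquad\nu_t=F^{1/2}\mu_tF^{1/2}\,,\qquad V(t)=(b-c_t,H(b-c_t))_2\,.
\]
The elements $\mu_t$ and $\nu_t$ are self-adjoint and belong to $\N$. We omit the index $t$ until Step 4.

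The projection satisfies $\tau(\mu c')\le\tau(\mu c)$ for all $c'\in K_t$. Put $x=F^{-1/2}cF^{-1/2}$, so that $\|x\|\le t$. Then $\tau(\nu x')\le\tau(\nu x)$ for every self-adjoint $x'\in\N$ with $\|x'\|\le t$. Take $x'=t\,(1_{(\eta,\infty)}(\nu)-1_{(-\infty,-\eta)}(\nu))$ and let $\eta\downarrow0$. We find that $\nu\in L^1$ and
\begin{equation}\label{contact}
\tau(\mu c)=\tau(\nu x)=t\|\nu\|_1\,.
\end{equation}
This says that $\tau(\nu_+(t-x))+\tau(\nu_-(t+x))=0$. Both terms are nonnegative, so $(t\mp x)\nu_\pm^{1/2}=0$. The elements $u_\pm=F^{-1/2}\nu_\pm^{1/2}\in\N$ therefore satisfy
\begin{equation}\label{u}
\mu=u_+u_+^*-u_-u_-^*\,,\quad(tF\mp c)u_\pm=0\,,\quad u_\pm^*Fu_\pm=\nu_\pm\,,\quad u_+^*Fu_-=0\,.
\end{equation}
We set $W_\pm=u_\pm^*u_\pm$ and $S=u_+^*u_-$. These belong to $L^1\cap\M$.

\medskip\noindent{\it Step 2. A test operator.}
Let $Z=W_++|S^*|$ and, for $\eta>0$, let
\[
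P=u_+(Z+\eta)^{-1}u_+^*\in L^1\cap\M\,.
\]
Since $W_+\le Z$, we have $0\le P\le1$. By (\ref{u}), $(tF-c)P=0$. As $tF-c\ge0$ and $T$ is a positive map,
\[
\tau\bigl(P\,H(tF-c)\bigr)=-\tau\bigl(P\,T(tF-c)\bigr)\le0\,.
\]
Now $y-tk=\mu-H(tF-c)$. Therefore
\[
\tau\bigl((y-tk)_+\bigr)\ge\tau\bigl(P(y-tk)\bigr)\ge\tau(P\mu)=\tau\bigl((Z+\eta)^{-1}(W_+^2-SS^*)\bigr)\,.
\]
Because $2(W_+^2-SS^*)=Z(W_+-|S^*|)+(W_+-|S^*|)Z$, the last trace equals
\[
\tau\bigl(Z(Z+\eta)^{-1}(W_+-|S^*|)\bigr)\,.
\]
The support of $Z$ dominates those of $W_+$ and $|S^*|$. Letting $\eta\downarrow0$, we get
\[
\tau\bigl((y-tk)_+\bigr)\ge\tau(W_+)-\|S\|_1\,.
\]
The same argument applies to $-y-tk=-\mu-H(tF+c)$, with $u_+$ and $u_-$ exchanged. Adding the two estimates,
\begin{equation}\label{step2}
\phi(t)\ge\tau(W_++W_-)-2\|S\|_1\,.
\end{equation}

\medskip\noindent{\it Step 3. The overlap of the two reactions.}
Put $D=1-F\ge0$. By the last identity in (\ref{u}) we have $S=u_+^*Du_-$. Hence
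\[
2\|S\|_1\le\|D^{1/2}u_+\|_2^2+\|D^{1/2}u_-\|_2^2=\tau(W_++W_-)-\|\nu\|_1\,.
\]
Together with (\ref{step2}), this proves
\begin{equation}\label{reaction}
\|\nu_t\|_1\le\phi(t)\qquad t>0\,.
\end{equation}

\medskip\noindent{\it Step 4. Integration over the levels.}
Let $s>t>0$. Since $c_s\in K_s$, we have $\tau(\mu_tc_s)\le s\|\nu_t\|_1$. Expanding the square and using (\ref{contact}) and (\ref{reaction}),
\[
V(s)\ge V(t)+2\tau\bigl(\mu_t(c_t-c_s)\bigr)\ge V(t)-2(s-t)\phi(t)\,.
\]
Moreover $V(t)=0$ for $t\ge\|b\|\,\|F^{-1}\|$, because then $b\in K_t$. As $\phi$ is nonincreasing, for every $\eta>0$ we obtain
\[
V(\eta)\le2\eta\sum_{i\ge1}\phi(i\eta)\le2\int_0^\infty\phi(t)\,dt\,.
\]
Since $0\in K_\eta$, we have $V(\eta)\le(b,Hb)_2$, so the family $(c_\eta)$ is bounded in $L^2$. Also $\|c_\eta\|\le\eta$. Thus $c_\eta\to0$ weakly in $L^2$ as $\eta\downarrow0$, and $(b,Hb)_2\le\liminf V(\eta)$. By Lemma \ref{frenkel},
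\[
(y,H^{-1}y)_2=(b,Hb)_2\le(y,\Lambda(k_l,k_r)^{-1}y)_2\,.
\]

\medskip\noindent{\it End of the proof of the proposition.}
The vectors $y$ considered above are dense in $L^2_h$. Both $H$ and $\Lambda(k_l,k_r)$ commute with $J$, the latter because $\Lambda$ is symmetric. Hence $H^{-1}\le\Lambda(k_l,k_r)^{-1}$ on all of $L^2$. Taking inverses gives the result.
\end{proof}

\begin{proof}[Proof of the theorem]
Write $\om=\om_G$. Fix $b\in\Bt$, $0<\e<1$ and $\delta>0$. Put $F=G+\delta$ and $k=H_\e F$. By (\ref{density}) and $H_\e1\ge1$ we have $k\ge h_\e+\delta$. Proposition \ref{bounded} and (\ref{Hlimit}) give
\[
(b,\Lambda(k_l,k_r)b)_2\le(\|G\|+\delta)\|b\|_\F^2\,.
\]
Consider the path
\[
z(t)=(tk_l+(1-t)k_r)^{-1}\Lambda(k_l,k_r)b\qquad0\le t\le1\,.
\]
It is continuous with values in $\N$. Indeed $\Lambda(k_l,k_r)b=\int_0^1k^sbk^{1-s}ds$ belongs to $\N$, and $tk_l+(1-t)k_r$ is invertible on $\N$, with inverse $x\mapsto\int_0^\infty e^{-stk}xe^{-s(1-t)k}ds$. By Lemma \ref{path},
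\[
\int_0^1z(t)\,dt=b\,,\qquad\int_0^1\tau\bigl(k\,[\,tzz^*+(1-t)z^*z\,]\bigr)dt=(b,\Lambda(k_l,k_r)b)_2\,.
\]
The maps $R_\e:\N\to\Bt$ and $j:\Bt\to\HH_\om$ are bounded. So $\zeta(t)=jR_\e z(t)$ is a continuous path with integral $jR_\e b$. By (D1) and (\ref{density}),
\[
\om\bigl(R_\e(z)^*R_\e(z)\bigr)\le\om\bigl(R_\e(z^*z)\bigr)=\tau(h_\e z^*z)\le\tau(kz^*z)\,,
\]
and the same holds with $z^*$ in place of $z$. Lemma \ref{path}, applied now in $\HH_\om$, yields
\[
\|R_\e b\|_{\om,\Lambda}^2\le(b,\Lambda(k_l,k_r)b)_2\le(\|G\|+\delta)\|b\|_\F^2\,.
\]
Let $\delta\downarrow0$. The family $(R_\e b)$ is bounded in $\Bt$ and tends to $b$ in $L^2$ as $\e\downarrow0$, so Lemma \ref{lsc} i) gives (\ref{main}). The last assertion follows from Lemma \ref{lsc} ii) and the density of $\B$ in $\F$.
\end{proof}

\begin{cor}\label{theta}
Let $0<\theta<1$, $m_\theta(x,y)=x^\theta y^{1-\theta}$ and $\bar\theta=\min(\theta,1-\theta)$. For every bounded potential $G$,
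\[
\|b\|_{\om_G,m_\theta}^2\le\frac1{2\bar\theta}\,\|G\|\,\|b\|_\F^2\qquad b\in\Bt\,.
\]
In particular the K.M.S. embedding, $\theta=\frac12$, holds with constant $1$.
\end{cor}

\begin{proof}
The function $s\mapsto x^sy^{1-s}$ is convex. Integrating it over $[\theta-\bar\theta,\theta+\bar\theta]\subset[0,1]$ gives $\Lambda\ge2\bar\theta\,m_\theta$.
\end{proof}

We turn to Deny's inequality. For any potential $G$, (D2) shows that $e^{-tG}-1\in\Bt$. Hence $e^{-tG}xe^{-tG}\in\Bt$ whenever $x\in\Bt$.

\begin{thm}[\bf Deny's inequality]\label{inequality}
For every potential $G$,
\begin{equation}\label{deny}
\int_0^\infty\om_G\bigl(e^{-tG}(b^*b+bb^*)e^{-tG}\bigr)\,dt\le\|b\|_\F^2\qquad b\in\Bt\,.
\end{equation}
If $G$ is bounded, equality holds for $b=G$.
\end{thm}

\begin{proof}
Put $x=b^*b+bb^*$ and $H=H_\e=\kappa I-T$.

\medskip\noindent{\it Step 1. A Perron--Frobenius estimate.}
Let $F\in\M_+$ be invertible, and put $a=\int_0^\infty e^{-tF}T(F)e^{-tF}dt$. Then $a\in\M_+$ and $aF+Fa=TF$. We claim that
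\begin{equation}\label{PF}
T\le a_l+a_r\qquad\text{on }L^2\,.
\end{equation}
For $\eta>0$ let $Q=a_l+a_r+2\eta$. Its inverse $z\mapsto\int_0^\infty e^{-t(a+\eta)}ze^{-t(a+\eta)}dt$ is also a positive map on $\M$. Hence so is $\Phi=Q^{-1}T$, and $TF\le QF$ gives $\Phi F\le F$. As $F$ is invertible, $\sup_n\|\Phi^nz\|<\infty$ for every $z\in\M$.

On the other hand, $\Phi$ is a bounded self-adjoint operator on $L^2$ for the scalar product $(\cdot\,,Q\,\cdot)_2$. For $z\in L^1\cap\M$, its moments satisfy
\[
(z,Q\Phi^{2n}z)_2\le\|Qz\|_1\|\Phi^{2n}z\|\,,
\]
so they are bounded in $n$. The spectral measure of $z$ is thus carried by $[-1,1]$. Such $z$ are dense, whence $\Phi\le I$, that is, $T\le Q$. Letting $\eta\downarrow0$ proves (\ref{PF}).

Now let $u=\int_0^\infty e^{-tF}xe^{-tF}dt\in L^1\cap\M_+$. Since $Fu+uF=x$, we have $\tau(Fu)=\|b\|_2^2$. Also $\tau(T(F)u)=\tau(ax)=(b,(a_l+a_r)b)_2$. Therefore (\ref{PF}) gives
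\begin{equation}\label{picone}
\tau\bigl(H(F)u\bigr)\le(b,Hb)_2\le\|b\|_\F^2\,.
\end{equation}

\medskip\noindent{\it Step 2. Passage to the limit.}
Let $G_n=\min(G,n)$, and apply (\ref{picone}) to $F=G_n+\delta$ with $\delta>0$. Since $H1\ge0$, we get
\[
\int_0^\infty e^{-2\delta t}\bigl(HG_n,e^{-tG_n}xe^{-tG_n}\bigr)_2\,dt\le\|b\|_\F^2\,.
\]
Put $x_t=e^{-tG}xe^{-tG}\in\Bt$. As $n\to\infty$, we have $G_n\to G$ and $e^{-tG_n}xe^{-tG_n}\to x_t$ in $L^2$. By dominated convergence and (\ref{density}),
\[
\int_0^\infty e^{-2\delta t}\,\om_G(R_\e x_t)\,dt\le\|b\|_\F^2\,.
\]
The integrand is nonnegative, and it tends to $\om_G(x_t)$ as $\e,\delta\downarrow0$. Fatou's lemma proves (\ref{deny}).

\medskip\noindent{\it Step 3. Equality.}
Let $G$ be bounded and $b=G$. By (D2), $x_t=2G^2e^{-2tG}$ is a continuous path in $\F$, and
\[
\int_0^s\om_G(x_t)\,dt=\langle G,G-Ge^{-2sG}\rangle_\F\,.
\]
As $s\to\infty$, $Ge^{-2sG}$ tends to $0$ in $L^2$ and stays bounded in $\F$, by (D2). So the limit is $\|G\|_\F^2$.
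\end{proof}

\begin{rem}
In the commutative case $\int_0^\infty2e^{-2tG}dt=1/G$, and (\ref{deny}) is the classical inequality. Propositions \ref{bounded} and the estimate (\ref{PF}) use the positivity of $T$ but not its complete positivity.
\end{rem}

\section{Optimality of the logarithmic mean.}

We begin with two small counterexamples to (\ref{old}).

\begin{ex}[The G.N.S. embedding]
On $(\mathbb M_3(\mathbb C),\Tr)$ take $\E[b]=\|db-bd\|_2^2$, where $d=\diag(-1,0,1)$. Then $I+L$ multiplies the $(i,j)$ entry by $1+(d_i-d_j)^2$. Let $\om=\Tr(h\,\cdot)$, where all entries of $h$ are $1$. Consider
\[
G(\om)=\begin{pmatrix}1&1/2&1/5\\1/2&1&1/2\\1/5&1/2&1\end{pmatrix},\qquad
b=\begin{pmatrix}0&0&0\\1/2&1&1/2\\0&0&0\end{pmatrix}.
\]
One finds $\|G(\om)\|=(11+\sqrt{51})/10<2$ and $\|b\|_\F^2=2$, whereas $\om(b^*b)=4$.
\end{ex}

\begin{ex}[The one-sided Deny inequality]\label{onesided}
On $(\mathbb M_2(\mathbb C),\Tr)$ take $\E=0$ and $\om=\Tr(h\,\cdot)$ with $h=\diag(1,s)$, $s>0$. Then $G(\om)=h$. The matrix unit $b=e_{12}$ has $\|b\|_\F^2=1$ and $\om(b^*G(\om)^{-1}b)=s$, which may be arbitrarily large.
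\end{ex}

\begin{rem}
The gap in \cite{CS2} is in Step 3 of the proof of Proposition 4.2. In the notation used there, the definition of $V$ gives $\|V(x)\|_\F^2=(Jx^*\Omega,V(x)\Omega)_2$, but this identity is applied with $Jx\Omega$ in place of $Jx^*\Omega$. The resulting bound $\|V(x)\|_\F\le\|x\Omega'\|_2$ is justified only for self-adjoint $x$. In Example \ref{onesided} it reads $\|h^{1/2}xh^{1/2}\|_2\le\|xh\|_2$, which fails for $x=e_{12}$ and $s<1$.
\end{rem}

For a mean $m$, let $C(m)\in[0,\infty]$ be the least constant such that
\[
\|b\|_{\om,m}^2\le C(m)\,\|G(\om)\|\,\|b\|_\F^2\qquad b\in\B
\]
for all $(A,\tau)$, all Dirichlet forms and all finite-energy functionals with bounded potential.

\begin{thm}\label{optimal}
For every mean $m$,
\[
\frac1{50}\,\sup_{x,y>0}\frac{m(x,y)}{\Lambda(x,y)}\le C(m)\le\sup_{x,y>0}\frac{m(x,y)}{\Lambda(x,y)}\,.
\]
If the supremum is infinite, there are a Dirichlet space over a finite trace and a finite-energy state $\om$ with bounded potential such that $\|\cdot\|_{\om,m}$ is unbounded on the $\|\cdot\|_\F$-unit ball of $\B$. This happens in particular for the G.N.S. norm.
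\end{thm}

\begin{proof}
The upper bound follows from Theorem \ref{embedding}. For the lower bound, fix $r\ge1$ and choose $n\ge1$ with $4^{n-1}\le r<4^n$. Let $e_0,\dots,e_n$ be the standard basis of $\mathbb C^{n+1}$. We use the form $\E_w$ of Example \ref{killing}, with $w=\diag(1,4,\dots,4^n)$. Put
\[
\gamma=\frac{r}{\sum_{i=1}^n4^i}\in\Bigl[\frac3{16},1\Bigr]\,,\qquad v=\sqrt\gamma\sum_{i=1}^n2^ie_i\,,\qquad h=e_0e_0^*+vv^*\,,
\]
so that $|v|^2=r$. The potential $G$ of $\om=\Tr(h\,\cdot)$ solves $wG+Gw=h$. It is the direct sum of the scalar $\frac12$ and the matrix with entries
\[
\gamma\,\frac{2^{i+j}}{4^i+4^j}\le2^{-|i-j|}\qquad1\le i,j\le n\,.
\]
By the Schur test, $\|G\|\le3$.

Let $\xi=(w+1)^{-1}v$ and $b=\xi e_0^*$. Then
\[
\|b\|_\F^2=\langle v,\xi\rangle=\gamma\sum_{i=1}^n\frac{4^i}{4^i+1}=:\sigma\ge\frac{3n}{20}\,.
\]
The unit vector $r^{-1/2}ve_0^*$ is a joint eigenvector of $(h_l,h_r)$, with eigenvalues $(r,1)$. By (\ref{matrixnorm}), $\|b\|_{\om,m}^2\ge m(r,1)\sigma^2/r$. Since $r-1\ge\log r$, we also have
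\[
\Lambda(r,1)\ge\frac r{1+\log r}\ge\frac{2r}{5n}\,.
\]
Consequently
\[
\frac{\|b\|_{\om,m}^2}{3\|b\|_\F^2}\ge\frac{n\,m(r,1)}{20\,r}\ge\frac1{50}\,\frac{m(r,1)}{\Lambda(r,1)}\,.
\]
Replacing $b$ by $b^*$ gives the same estimate with $m(1,r)$. By homogeneity this proves the lower bound.

Suppose now that the supremum is infinite. Choose a sequence $(\mathbb M_{d_i}(\mathbb C),\E_i,\om_i)$ of these examples along which the ratio $\|b\|^2_{\om_i,m}/\|b\|_\F^2$ tends to infinity, and let $G_i$ be the potentials. On the $c_0$-direct sum of the algebras put
\[
\tau=\sum_i\alpha_i\Tr\,,\qquad\E=\sum_i\alpha_i\E_i\,,\qquad\om=\sum_i\alpha_i\om_i\,,
\]
where the $\alpha_i>0$ are so small that $\sum_i\alpha_i(d_i+\|\om_i\|+\|G_i\|_\F^2)<\infty$. The form $\E$ is regular, since finitely supported sequences form a core. The functional $\om$ has finite energy, and its potential $\bigoplus_iG_i$ has norm at most $3$. On the $i$-th summand, $\|\cdot\|^2_{\om,m}$ and $\|\cdot\|_\F^2$ are both multiplied by $\alpha_i$, so their ratio is unbounded. It remains to normalize $\om$.
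\end{proof}

Taking $(x,y)=(e^{1/\bar\theta},1)$ or $(1,e^{1/\bar\theta})$, we find $C(m_\theta)\ge(50e\bar\theta)^{-1}$. The constant in Corollary \ref{theta} therefore has the right order on the whole range $0<\theta<1$. At the G.N.S. endpoint the dependence on the dimension can be computed exactly.

\begin{thm}\label{matrices}
For every Dirichlet form on $(\mathbb M_n(\mathbb C),\Tr)$ and every positive functional $\om$,
\[
\om(b^*b)\le(2n-1)\,\|G(\om)\|\,\|b\|_\F^2\qquad b\in\mathbb M_n(\mathbb C)\,.
\]
No smaller constant is valid for all such forms and functionals.
\end{thm}

\begin{proof}
Write $\om=\Tr(h\,\cdot)$. For $\delta>0$ put $F=G(\om)+\delta$ and $k=(I+L)F$. Since $(I+L)1\ge1$, we have $k\ge h+\delta$, and $F$ is a potential. The matrix $a=\int_0^\infty e^{-tF}ke^{-tF}dt$ is positive definite and satisfies $aF+Fa=k$. Theorem \ref{inequality}, applied to $F$, states that
\[
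\Tr\bigl(a(b^*b+bb^*)\bigr)\le\|b\|_\F^2\,.
\]
Let $a_1\le\dots\le a_n$ be the eigenvalues of $a$. In a corresponding orthonormal basis,
\[
\Tr\bigl((a+a_1)^{-1}k\bigr)=\sum_{i=1}^n\frac{2a_i}{a_i+a_1}F_{ii}\le(2n-1)\|F\|\,.
\]
The norm of a positive matrix is at most its trace, so $k\le(2n-1)\|F\|(a+a_1)$. Since $a_1\Tr(b^*b)\le\Tr(abb^*)$, we conclude that
\[
\om(b^*b)\le\Tr(kb^*b)\le(2n-1)\|F\|\,\|b\|_\F^2\,.
\]
Now let $\delta\downarrow0$.

For sharpness take $\E_w$ with $w=\diag(q^2,q^4,\dots,q^{2n})$, $q>1$, and $h=vv^*$ with $v=(q,q^2,\dots,q^n)$. The potential has entries $q^{i+j}/(q^{2i}+q^{2j})$, so it tends to $\frac12\cdot1$ as $q\to\infty$. For $b=e_1\xi^*$ with $\xi=(w+q^2)^{-1}v$, we have
\[
\frac{\om(b^*b)}{\|b\|_\F^2}=\sum_{i=1}^n\frac{q^{2i}}{q^{2i}+q^2}\longrightarrow n-\frac12\,.\qedhere
\]
\end{proof}

\section{Multipliers of Dirichlet spaces}

An element $g\in\M$ is a \emph{multiplier} if $g\F\subset\F$ and $\F g\subset\F$. The proofs of Propositions 5.5, 6.2 and 6.3 of \cite{CS2} rely on the G.N.S. embedding, and we do not decide those statements here. We show, however, that the density of multipliers in $\F$, which was deduced from them, is true.

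\begin{thm}\label{multipliers}
For every potential $G$, bounded or not, and every $t\ge0$, the operator $e^{-tG}$ is a multiplier. More precisely,
\[
\|e^{-tG}\xi\|_\F\le\|\xi\|_\F\,,\qquad\|\xi e^{-tG}\|_\F\le\|\xi\|_\F\qquad\xi\in\F\,.
\]
\end{thm}

\begin{proof}
Let $H=H_\e=\kappa I-T$ and $b\in\N$. Then $Gb\in L^2$, and the symmetry of $T$ gives
\[
2\,\mathrm{Re}\,(Gb,Hb)_2-(HG,bb^*)_2=\tau\bigl(G\,[\,\kappa bb^*-T(b)b^*-bT(b)^*+T(bb^*)\,]\bigr)\,.
\]
As $T/\kappa$ is a completely positive contraction, $T(bb^*)\ge\kappa^{-1}T(b)T(b)^*$. The bracket thus dominates $\kappa^{-1}(Hb)(Hb)^*\ge0$. Since $G$ and $HG$ are positive, it follows that $\mathrm{Re}\,(Gb,Hb)_2\ge0$.

The path $b_t=e^{-tG}b$ lies in $\N$ and is differentiable in $L^2$, with derivative $-Gb_t$. Hence $(b_t,Hb_t)_2$ is nonincreasing in $t$. By density,
\[
(e^{-tG}\xi,He^{-tG}\xi)_2\le(\xi,H\xi)_2\qquad\xi\in L^2\,.
\]
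Letting $\e\downarrow0$ and using (\ref{Hlimit}) gives the first inequality. The second follows by taking adjoints.
\end{proof}

\begin{cor}
Let $G$ be a potential and $\eta>0$. Then $G(1+\eta G)^{-1}\in\Bt$ is a multiplier, and it converges to $G$ in $\F$ as $\eta\downarrow0$. The multipliers which belong to $\Bt$ are dense in $\F$.
\end{cor}

\begin{proof}
By Theorem \ref{multipliers}, $(1+\eta G)^{-1}=\int_0^\infty e^{-t}e^{-t\eta G}dt$ is a contractive multiplier. Hence $G(1+\eta G)^{-1}=\eta^{-1}(1-(1+\eta G)^{-1})$ is a multiplier, and it lies in $\F$ with norm at most $\|G\|_\F$. It converges to $G$ in $L^2$, hence weakly in $\F$, and the norm bound makes the convergence strong. Finally, the potentials $R_1h$ with $h\in L^2_+$ span the domain of $L$, which is dense in $\F$.
\end{proof}

\end{document}
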